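\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\def\B{\mathbb{B}}
\def\C{\mathbb{C}}
\def\F{\mathbf{F}}
\def\M{\mathcal{M}}
\def\N{\mathcal{N}}
\def\U{\mathcal{U}}
\def\one{\mathbf{1}}
\def\BMO{\operatorname{BMO}}

\begin{document}

\title[Compact semi-commutators on the sphere]{A $T1$ theorem for compact semi-commutators and commutators of Toeplitz operators on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the semi-commutator $T_fT_g-T_{fg}$ and the commutator $[T_f,T_g]$ of Toeplitz operators with arbitrary bounded symbols are compact on the Hardy space of the unit sphere in $\mathbb{C}^n$. For $n=1$ this is due to Axler--Chang--Sarason, Volberg, Zheng, and Gorkin--Zheng, while for $n\ge2$ the one-variable condition is known not to be necessary. Let $X$ be a finite sum of products $H_f^*H_g$ of Hankel operators with $\mathrm{BMO}$ symbols. We prove that $X$ is compact on $H^2$, or equivalently on $L^p(w)$ for all $1<p<\infty$ and $w\in A_p$, if and only if two hypotheses hold: (H1) a joint vanishing condition on the high anti-holomorphic frequencies of the M\"obius translates of the symbols, and (H2) $\|Xk_z\|+\|X^*k_z\|\to0$ for the normalized reproducing kernels $k_z$. Neither hypothesis can be dropped.

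The proof has three ingredients: (i) an exact representation of $X$ by local cancellative forms and paraproducts, whose coefficients vanish at the boundary precisely under (H1)--(H2); (ii) a compensation estimate for the cancellative forms, which takes the place of kernel regularity; and (iii) an extrapolation of compactness from bounded test functions. The last one also characterizes the compact operators in the whole Toeplitz algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\B$ be the unit ball of $\C^n$ and $\sigma$ the normalized surface measure on $S=\partial\B$. Let $P$ be the Szeg\H{o} projection of $L^2=L^2(\sigma)$ onto the Hardy space $H^2$, and let $Q=I-P$. The Toeplitz and Hankel operators with symbol $f$ are $T_fu=P(fu)$ and $H_fu=Q(fu)$. Since
\[
T_{\bar fg}-T_{\bar f}T_g=H_f^*H_g,
\]
the symbol calculus of Toeplitz operators modulo compact operators rests on one question: for which $f$ and $g$ is $H_f^*H_g$ compact? On the circle the answer is classical. Axler, Chang, and Sarason \cite{ACS} found a sufficient condition in terms of Douglas algebras, Volberg \cite{Vol} proved its necessity, and Zheng \cite{Zh96} recast it as
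\begin{equation}\label{eq:Zheng}
\lim_{|z|\to1}\|H_fk_z\|_2\,\|H_gk_z\|_2=0,
\end{equation}
where $k_z$ is the normalized reproducing kernel. Still on the circle, compact commutators were described by Gorkin and Zheng \cite{GoZ}, and finite sums of products in \cite{GuZ,GZ}.

Much less is known for $n\ge2$, where the theory goes back to Davie and Jewell \cite{DaJ}. Single Hankel operators are understood: after the work of Coifman, Rochberg, and Weiss \cite{CRW}, Xia \cite{Xia1} showed that $H_f$ is bounded, or compact, exactly when $Qf$ has bounded, or vanishing, mean oscillation. For products, Zheng \cite{Zh97} proved that \eqref{eq:Zheng} remains sufficient, and Xia \cite{Xia2} discovered that it is no longer necessary. To our knowledge no necessary and sufficient condition has been found since, for semi-commutators or for commutators. This contrasts with the Bergman space, where the Berezin transform detects compactness throughout the Toeplitz algebra \cite{AZ,Sua}.

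We approach the problem from the theory of compact singular integrals. Villarroya \cite{Vil} gave a compact version of the $T1$ theorem of David and Journ\'e \cite{DJ}; see \cite{Li,MS,SW} for later developments. Our model is the bilinear theorem of Cao, Liu, Si, and Yabuta \cite{CLSY}. They represent the operator exactly as an average of cancellative pieces and paraproducts, and show that a kernel hypothesis and testing hypotheses make the coefficients vanish at infinity. They also recover compactness on all weighted Lebesgue spaces from compactness on bounded functions, by extrapolation. We carry out this scheme for products of Hankel operators. Three obstacles have to be overcome.

First, the kernel of $H_f^*H_g$ need not be regular in either variable, so the results just quoted do not apply. As a consequence, testing on reproducing kernels does not imply compactness, even for $n=1$ (cf. Proposition \ref{pro:ex}).

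Second, the one-variable proofs use Douglas algebras, or the fact that $H_f^*H_g-T_{\bar\zeta}H_f^*H_gT_\zeta$ has rank one. For $n\ge2$ there is no comparable theory of Douglas algebras, and the corresponding operator has infinite rank in general.

Third, the natural representation of $H_f^*H_g$ is an integral over $\B$ against an infinite measure. Decay of the integrand near $S$ is therefore not enough, since small contributions could accumulate over many scales.

\subsection{The main theorem}
Let $\varphi_z$ be the involutive automorphism of $\B$ that exchanges $0$ and $z$, and write $f_z:=f\circ\varphi_z$. Let $P_N$ be the orthogonal projection of $L^2$ onto the closed span of the monomials $\zeta^\alpha$ with $|\alpha|\ge N$, and let $x\otimes y$ be the operator $h\mapsto\langle h,y\rangle x$. We fix $n,m\ge1$, symbols $f_i,g_i\in\BMO(S)$, and
\[
X:=\sum_{i=1}^mH_{f_i}^*H_{g_i}.
\]
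By \cite{Xia1}, every bounded Hankel operator has a symbol in $\BMO$. Operators on $H^2$ are extended by zero to $L^2$. For $N\ge1$ and $z\in\B$, set
\[
\kappa_N(z):=\Big\|\sum_{i=1}^mP_N\bar f_{i,z}\otimes P_N\bar g_{i,z}\Big\|,
\qquad
\varepsilon(z):=\|Xk_z\|_2+\|X^*k_z\|_2 .
\]
Both are explicit in the symbols, because $\|Xk_z\|_2=\|\sum_iP(\bar f_{i,z}\,Qg_{i,z})\|_2$. Our hypotheses are:
\begin{itemize}
\item[(H1)] $\displaystyle\lim_{N\to\infty}\limsup_{|z|\to1}\kappa_N(z)=0$;
\item[(H2)] $\displaystyle\lim_{|z|\to1}\varepsilon(z)=0$.
\end{itemize}
The first plays the role of the compact kernel condition of \cite{CLSY,Vil}. The second stands for weak compactness together with the conditions on $T1$ and $T^*1$.

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{itemize}
\item[(a)] $X$ satisfies {\rm(H1)} and {\rm(H2)}.
\item[(b)] $X$ admits a compact representation (cf. Definition \ref{def:rep}).
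\item[(c)] $\displaystyle\lim_{|z|\to1}\sup_{\|h\|_\infty\le1}\|XT_hk_z\|_2=0$.
\item[(d)] $X$ is compact on $H^2$.
\item[(d)$'$] $X$ is compact on $L^p(w)$ for all $p\in(1,\infty)$ and all $w\in A_p$.
\end{itemize}
\end{theorem}

The proof follows the chain
\[
\text{(a)}\Longrightarrow\text{(c)}\Longrightarrow\text{(d)}'\Longrightarrow\text{(d)}\Longrightarrow\text{(b)}\Longrightarrow\text{(a)}.
\]
The first implication passes through (b), and the third is trivial. We now state the results behind the others.

\subsection{Compact representation}
The unitary involution $U_zh:=h_z\,k_z$ of $L^2$ commutes with $P$. Hence
\[
X_z:=U_zXU_z=\sum_iH_{f_{i,z}}^*H_{g_{i,z}}.
\]
Define the local forms and their sizes by
\[
\Lambda_z(x,y):=\langle X_zx,y\rangle-\sum_{j=1}^n\langle X_z(\zeta_jx),\zeta_jy\rangle,
\qquad
\F(z):=\sup_{\|x\|_{H^4},\|y\|_{H^4}\le1}|\Lambda_z(x,y)|.
\]
Let $L$ be the invariant Laplacian and $\mu$ its Green measure with pole at $0$, normalized as in Section \ref{sec:Green}. Let $\U$ be the unit ball of $\mathrm{BMOA}$. Given $u,v\in\U$, put
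\[
\omega_0(z):=\langle Xk_z,k_z\rangle,\qquad
\omega_1(z):=\langle Xk_z,vk_z\rangle,\qquad
\omega_2(z):=\langle X(uk_z),k_z\rangle,
\]
and define the \emph{paraproducts}
\[
\Pi_j^X(u,v):=-\int_\B\Phi_j\,L\omega_j\,d\mu,
\qquad(\Phi_0,\Phi_1,\Phi_2):=(u\bar v,\,u,\,\bar v).
\]

\begin{theorem}\label{thm:rep}
For all $u,v\in\U$ we have, with absolutely convergent integrals,
\[
\langle Xu,v\rangle=\mathbf S^X(u,v)+\Pi_1^X(u,v)+\Pi_2^X(u,v)-\Pi_0^X(u,v),
\]
where $\mathbf S^X(u,v):=\int_\B\Lambda_z\big(u_z-u(z),v_z-v(z)\big)\,d\mu(z)$.
\end{theorem}

\begin{definition}\label{def:rep}
The operator $X$ admits a \emph{compact representation} if $\F(z)+\varepsilon(z)\to0$ as $|z|\to1$.
\end{definition}

Thus the integral over automorphisms replaces the average over dyadic grids in \cite{CLSY}, and $\F$ replaces the bound for the coefficients of their shifts.

\subsection{Paraproducts and the cancellative part}
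For (a)$\Longrightarrow$(c), we apply Theorem \ref{thm:rep} to $X_{z_0}$ and let $z_0$ approach $S$.

\begin{theorem}\label{thm:para}
Under {\rm(H2)}, $\sup_{u,v\in\U}|\Pi_j^{X_{z_0}}(u,v)|\to0$ as $|z_0|\to1$, for $j=0,1,2$.
\end{theorem}

\begin{theorem}\label{thm:canc}
Under {\rm(H1)} and {\rm(H2)}, $\sup_{u,v\in\U}|\mathbf S^{X_{z_0}}(u,v)|\to0$ as $|z_0|\to1$.
\end{theorem}

Theorem \ref{thm:canc} deals with the third obstacle. We show that (H1) forces the integral $\mathbf S^{X_{z_0}}(u,v)$ to concentrate on a set of bounded $\mu$-measure. On such a set the decay of $\F$ is enough.

\subsection{Extrapolation of compactness}
The implication (c)$\Longrightarrow$(d)$'$ comes from a criterion in which no kernel appears. We write $M_b$ for multiplication by $b$ and $\|\cdot\|_*$ for the $\BMO$ seminorm.

\begin{theorem}\label{thm:EP}
Let $Y$ be a bounded operator on $L^2$ such that
\begin{itemize}
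\item[(i)] $\beta(t):=\sup\{\|[Y,M_b]\|:\|b\|_\infty\le1,\ \|b\|_*\le t\}\to0$ as $t\to0$;
\item[(ii)] $[Y,M_\phi]$ is compact from $L^\infty$ to $L^2$ for every $\phi\in C(S)$.
\end{itemize}
Then $Y$ is compact on $L^2$ if and only if $\sup_{\|h\|_\infty\le1}\|Y(hk_z)\|_2\to0$ as $|z|\to1$.
\end{theorem}

\subsection{Applications}
For Toeplitz operators, Theorem \ref{thm:main} takes the following form.

\begin{theorem}\label{thm:Toep}
Let $f_i,g_i\in L^\infty$. Then $Y=\sum_{i=1}^mT_{f_i}T_{g_i}$ is compact if and only if
\[
\lim_{|z|\to1}\big(\|Yk_z\|_2+\|Y^*k_z\|_2\big)=0
\quad\text{and}\quad
\lim_{N\to\infty}\limsup_{|z|\to1}\Big\|\sum_iP_Nf_{i,z}\otimes P_N\bar g_{i,z}\Big\|=0.
\]
For $Y=T_fT_g-T_{fg}$ the last norm is $\|P_Nf_z\|_2\|P_N\bar g_z\|_2$. For $Y=[T_f,T_g]$ it is $\|P_Nf_z\otimes P_N\bar g_z-P_Ng_z\otimes P_N\bar f_z\|$.
\end{theorem}

The second application is a Hardy space counterpart of the theorems of Axler--Zheng and Su\'arez.

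\begin{theorem}\label{thm:alg}
An operator $Y$ in the $C^*$-algebra generated by $\{T_f:f\in L^\infty\}$ is compact if and only if $\sup_{\|h\|_\infty\le1}\|YT_hk_z\|_2\to0$ as $|z|\to1$.
\end{theorem}

Finally, we compare our hypotheses with \eqref{eq:Zheng} and show that they are needed.

\begin{proposition}\label{pro:ex}
\begin{enumerate}
\item For $X=H_f^*H_g$, the condition \eqref{eq:Zheng} implies {\rm(H1)} and {\rm(H2)}.
\item For every $n\ge1$, neither {\rm(H1)} nor {\rm(H2)} alone implies that $H_f^*H_g$ is compact.
\item For $n=1$, the Toeplitz algebra contains a projection $Y$ of infinite rank with $\|Yk_z\|_2\to0$. So one cannot restrict to $h=1$ in Theorem \ref{thm:alg}.
\end{enumerate}
\end{proposition}

\subsection{Structure of the paper}
Section \ref{sec:pre} collects preliminaries. Section \ref{sec:rep} proves Theorem \ref{thm:rep} and (a)$\Longrightarrow$(b). Section \ref{sec:local} proves Theorems \ref{thm:para} and \ref{thm:canc} and deduces (a)$\Longrightarrow$(c). Theorem \ref{thm:EP} and (c)$\Longrightarrow$(d)$'$ occupy Section \ref{sec:EP}. Section \ref{sec:nec} closes the chain, and Section \ref{sec:app} treats the applications.

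\medskip
\noindent{\bf Remark.}
Besides the scheme of \cite{CLSY}, we borrow several ideas. The operators $X-T_{\varphi_z}^*XT_{\varphi_z}$, of which $\Lambda_z$ is the analogue, and their combination with area integrals are due to Zheng and Guo--Zheng \cite{Zh96,GZ}. Lemma \ref{lem:Green}(2) is Uchiyama's lemma (cf. \cite{PTW}), and \eqref{eq:energy} is the energy inequality of potential theory. The logarithmic cut-offs in Section \ref{sec:EP} rest on \cite{CR}, and their use with random signs resembles quasi-locality arguments for Roe algebras (cf. \cite{ST}). Extrapolation of compactness to weighted spaces was introduced in \cite{HL}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
The function theory used below can be found in \cite{Rud,Sto,Zhu}.
\begin{itemize}
\item We write $\delta_z:=1-|z|^2$, $\ell(z):=\log(e/\delta_z)$, and $s_z(\zeta):=\delta_z^{1/2}/(1-\langle\zeta,z\rangle)$. Thus $k_z=s_z^n$, and $\|k_z\|_p\to0$ as $|z|\to1$ if $p<2$.
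\item The invariant Poisson integral is $\tilde a(z):=\int a_z\,d\sigma=\int a|k_z|^2d\sigma$. We put $a^z:=a_z-\tilde a(z)$. For $u\in H^2$ this is $u^z=u_z-u(z)$.
\item Balls in $S$ refer to the metric $d(\zeta,\xi)=|1-\langle\zeta,\xi\rangle|^{1/2}$, so $\sigma(B(\zeta,r))\simeq r^{2n}$ for $r\le2$. The classes $A_p$, the averages $\langle a\rangle_B$, and the uncentered maximal operator $\M$ are defined with these balls.
\item We normalize $\sum_i\|f_i\|_*^2\le1$ and $\sum_i\|g_i\|_*^2\le1$. Implicit constants depend on $n$, $m$, Lebesgue exponents, and any parameter shown as a subscript.
\end{itemize}
For $\zeta,\xi\in S$ one has
\begin{equation}\label{eq:Mob}
1-\langle\varphi_z(\zeta),\varphi_z(\xi)\rangle=s_z(\zeta)\overline{s_z(\xi)}\,(1-\langle\zeta,\xi\rangle).
\end{equation}
Moreover, $\varphi_{z_0}\circ\varphi_z=\varphi_{\varphi_{z_0}(z)}\circ V$ for some unitary $V$, and $U_{z_0}k_z$ is a unimodular multiple of $k_{\varphi_{z_0}(z)}$. Hence the functions $\varepsilon$ and $\F$ of the operator $X_{z_0}$ are $\varepsilon\circ\varphi_{z_0}$ and $\F\circ\varphi_{z_0}$.

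\subsection{$\BMO$ and weights}
We use the M\"obius invariant seminorm $\|a\|_*:=\sup_z\|a^z\|_2$, which is equivalent to $\sup_B\langle|a-\langle a\rangle_B|\rangle_B$. Thus $\U=\{u\in H^2:|u(0)|+\|u\|_*\le1\}$. The following facts are standard.
\begin{itemize}
\item[(B1)] For $p<\infty$, $\|a^z\|_p\lesssim\|a\|_*$. Also $|\tilde a(z)-\tilde a(0)|\lesssim\ell(z)\|a\|_*$ and $\|Pa\|_*\lesssim\|a\|_*$. See \cite[Chapter 5]{Zhu}.
\item[(B2)] The projection $P$ is a Calder\'on--Zygmund operator. Hence $P$, $[M_b,P]$, and $[M_{b'},[M_b,P]]$ are bounded on $L^p(w)$ for $1<p<\infty$ and $w\in A_p$. The norms of the commutators are $O(\|b\|_*)$ and $O(\|b\|_*\|b'\|_*)$. For $\phi\in C(S)$, $[M_\phi,P]$ is compact on $L^p$. See \cite{ABKP,CRW}.
\item[(B3)] For $0\ne a\in L^1$, $\|\log\M a\|_*\lesssim1$, and $\langle(\M a)^{1/2}\rangle_B\lesssim(\M a)^{1/2}(\zeta)$ for every $\zeta\in B$. See \cite{CR}.
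\end{itemize}
Since $H_g=[M_g,P]P$, (B2) shows that $X$ is bounded on all these spaces $L^p(w)$.

\subsection{Spherical harmonics}
Let $H(p,q)$ be the space of spherical harmonics of bidegree $(p,q)$, and $\pi_{p,q}$ the orthogonal projection onto it. These spaces are finite-dimensional, their orthogonal sum is $L^2$, and $P=\sum_p\pi_{p,0}$. One has $\zeta_jH(p,q)\subset H(p+1,q)+H(p,q-1)$. A bounded operator that commutes with the unitary group is scalar on each $H(p,q)$. See \cite[Chapter 12]{Rud}. The M.~Riesz theorem on the circles $\{e^{it}\zeta\}$ gives $\sup_N\|P_N\|_{L^p\to L^p}<\infty$ for $1<p<\infty$.

\begin{lemma}\label{lem:poly}
Let $\phi$ be a polynomial in $\zeta,\bar\zeta$ of degree at most $k$, with coefficients bounded by $1$. Then $\|QM_\phi P_N\|\lesssim_kN^{-1/2}$, and $PM_\phi P_N=P_{N-k}M_\phi P_N$ for $N\ge k$.
\end{lemma}

\begin{proof}
For $\alpha\neq0$, $P(\bar\zeta_j\zeta^\alpha)=\frac{\alpha_j}{n-1+|\alpha|}\zeta^{\alpha-e_j}$. Therefore, for $y\in P_NL^2$,
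\[
\sum_j\|Q(\bar\zeta_jy)\|_2^2=\|y\|_2^2-\sum_j\|P(\bar\zeta_jy)\|_2^2\le\frac{n-1}{n-1+N}\|y\|_2^2.
\]
So $\bar\zeta_jy$ lies in $P_{N-1}L^2$ up to an error $O(N^{-1/2}\|y\|_2)$, while $\zeta_jy\in P_NL^2$. Iteration gives the estimate. The identity follows from homogeneity under $\zeta\mapsto e^{it}\zeta$.
\end{proof}

\subsection{Green's formula}\label{sec:Green}
For $\Phi\in C^2(\B)$, define
\[
L\Phi(z):=\frac1{n^2}\sum_j\partial_j\bar\partial_j(\Phi\circ\varphi_z)(0),
\qquad
\nabla\Phi(z):=\frac1n(\partial,\bar\partial)(\Phi\circ\varphi_z)(0).
\]
Both $L$ and $|\nabla\cdot|$ commute with automorphisms, and $L\tilde a=0$. By the product rule,
\begin{equation}\label{eq:Leib}
L|\Phi|^2=2\operatorname{Re}(\bar\Phi L\Phi)+|\nabla\Phi|^2,
\qquad
|L(\Phi\Psi)-\Phi L\Psi-\Psi L\Phi|\le|\nabla\Phi||\nabla\Psi|.
\end{equation}
Let $\lambda$ be the invariant measure of $\B$. For a suitable $c_n>0$, the function $G(r)=c_n\int_r^1(1-t^2)^{n-1}t^{1-2n}dt$ satisfies Green's formula
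\begin{equation}\label{eq:Green}
\int_S\Phi(r\zeta)\,d\sigma(\zeta)-\Phi(0)=\int_{|z|<r}L\Phi(z)\,\big(G(|z|)-G(r)\big)\,d\lambda(z).
\end{equation}
We set $d\mu:=G(|z|)\,d\lambda$. Near $S$, $G(|z|)\simeq\delta_z^n$, and $\mu$ has Lebesgue density $\simeq\delta_z^{-1}$. In particular, $\mu(r\B)\lesssim\log\frac e{1-r}$. Since $\lambda$ is invariant and $\ell^2G$ vanishes at the boundary, every compact $K\subset\B$ satisfies
\begin{equation}\label{eq:escape}
\lim_{|z_0|\to1}\int_{\varphi_{z_0}(K)}\ell^2\,d\mu=0.
\end{equation}
Invariant spherical means are symmetric with respect to $\lambda$, and $G(|z|)$ is superharmonic for $L$. Consequently, for $\Phi\ge0$ and $0<r<1$,
\begin{equation}\label{eq:mean}
\int_\B\int_S\Phi(\varphi_z(r\zeta))\,d\sigma(\zeta)\,d\mu(z)\le\int_\B\Phi\,d\mu.
\end{equation}

\begin{lemma}\label{lem:Green}
\begin{enumerate}
\item For $a\in L^2$ and $0<r<1$, we have $\int_\B|\nabla\tilde a|^2d\mu\le\|a\|_2^2$ and
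\[
\int_\B\int_S|\widetilde{a^z}(r\zeta)|^2\,d\sigma(\zeta)\,d\mu(z)\lesssim\log\frac e{1-r}\,\|a\|_2^2.
\]
\item If $\omega\in C^2(\B)$, $0\le\omega\le1$, and $L\omega\le0$, then $\int_\B|u|^2|L\omega|\,d\mu\le e\|u\|_2^2$ for all $u\in H^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying \eqref{eq:Green} to $|\tilde a|^2$ gives the first inequality. Applied to $|\tilde a\circ\varphi_z-\tilde a(z)|^2$, it bounds the inner integral by $\int_{r\B}|\nabla\tilde a|^2\circ\varphi_z\,d\mu$. Now integrate in $z$ and use \eqref{eq:mean}. Part (2) follows from \eqref{eq:Green} and the identity
\[
\partial_j\bar\partial_j(e^{-\omega}|u|^2)=e^{-\omega}\big(|\partial_ju-u\partial_j\omega|^2-|u|^2\partial_j\bar\partial_j\omega\big),
\]
which yields $L(e^{-\omega}|u|^2)\ge e^{-1}|u|^2|L\omega|$.
\end{proof}

For $v\in\U$, the function $\omega(z)=\|v^z\|_2^2$ has $L\omega=-|\nabla v|^2$. Thus
\begin{equation}\label{eq:CarU}
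\int_\B|u|^2|\nabla v|^2\,d\mu\lesssim1,\qquad u,v\in\U.
\end{equation}

\section{Compact representation}\label{sec:rep}

\subsection{A Littlewood--Paley identity for $Q$}
Consider the operator
\[
E:=Q-\sum_jM_{\bar\zeta_j}QM_{\zeta_j}=\sum_jM_{\bar\zeta_j}PM_{\zeta_j}-P.
\]
It has the integrable kernel
\begin{equation}\label{eq:kerE}
E(\zeta,\xi)=-\frac{1-\langle\xi,\zeta\rangle}{(1-\langle\zeta,\xi\rangle)^n},
\end{equation}
and it commutes with the unitary group. It vanishes on $H(p,0)$, and on $H(p,q)$ for $q\ge2$. Evaluating it at $\bar\zeta_1\zeta_2^p$, or at $\bar\zeta$ if $n=1$, we find
\begin{equation}\label{eq:specE}
E=\sum_{p\ge0}\frac{\pi_{p,1}}{n+p}.
\end{equation}
In particular $0\le E\le I$. For $a,b\in L^2$, put
\[
D_za:=E^{1/2}a_z\in L^2,
\qquad
\omega_{a,b}(z):=\langle Q(ak_z),bk_z\rangle=\langle Qa_z,b_z\rangle.
\]
Note that $D_z$ annihilates $H^2$.

\begin{lemma}\label{lem:LP}
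Let $a,b\in L^2$, $g\in\BMO$, and $u\in H^2$. Then $\omega_{a,b}(r\,\cdot)\to0$ in $L^1$ as $r\to1$, and
\begin{align}
L\omega_{a,b}(z)&=-\langle D_za,D_zb\rangle,\label{eq:Lomega}\\
\langle Qa,b\rangle&=\int_\B\langle D_za,D_zb\rangle\,d\mu(z),\label{eq:LP}\\
\int_\B|u(z)|^2\|D_zg\|_2^2\,d\mu(z)&\le e\|g\|_*^2\|u\|_2^2.\label{eq:Car}
\end{align}
\end{lemma}

\begin{proof}
By polarization, let $b=a$. We have $0\le\omega_{a,a}(z)\le\|a^z\|_2^2$. The mean of the right side over $|z|=r$ is $\|a\|_2^2-\|\tilde a(r\,\cdot)\|_2^2$, which tends to $0$.

By covariance, it suffices to check \eqref{eq:Lomega} at $0$. The expansion $k_z=\delta_z^{n/2}(1+n\sum_j\zeta_j\bar z_j+\cdots)$ gives
\[
\sum_j\partial_j\bar\partial_j\omega_{a,a}(0)=n^2\sum_j\langle Q(\zeta_ja),\zeta_ja\rangle-n^2\langle Qa,a\rangle=-n^2\langle Ea,a\rangle.
\]
Now \eqref{eq:Green} and monotone convergence yield \eqref{eq:LP}. Finally, $\omega_{g,g}\le\|g\|_*^2$, so Lemma \ref{lem:Green}(2) gives \eqref{eq:Car}.
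\end{proof}

\subsection{The representation}
Since $E$ is self-adjoint and annihilates $H^2$,
\begin{equation}\label{eq:Lambda}
\Lambda_z(x,y)=\sum_i\langle E(g_i^zx),f_i^zy\rangle,\qquad x,y\in H^4.
\end{equation}
By (B1), $\F\lesssim1$. For $g\in\BMO$ and $u\in\U$, define
\[
R_z(g,u):=D_z(gu)-u(z)D_zg=E^{1/2}(g^zu^z).
\]
This expression ignores constants added to $g$. By (B1), \eqref{eq:LP}, and \eqref{eq:Car},
\begin{equation}\label{eq:Rbound}
\sup_z\|R_z(g,u)\|_2^2+\int_\B\|R_z(g,u)\|_2^2\,d\mu(z)\lesssim\|g\|_*^2.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm:rep}]
By \eqref{eq:Lambda},
\begin{equation}\label{eq:LambdaR}
\Lambda_z(u^z,v^z)=\sum_i\langle R_z(g_i,u),R_z(f_i,v)\rangle.
\end{equation}
Observe that $\omega_0=\sum_i\omega_{g_i,f_i}$, $\omega_1=\sum_i\omega_{g_i,f_iv}$, and $\omega_2=\sum_i\omega_{g_iu,f_i}$. Expanding \eqref{eq:LambdaR} and using \eqref{eq:Lomega}, we obtain
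\[
\Lambda_z(u^z,v^z)=\sum_i\langle D_z(g_iu),D_z(f_iv)\rangle+\big(u\,L\omega_1+\bar v\,L\omega_2-u\bar v\,L\omega_0\big)(z).
\]
Each term is $\mu$-integrable by Lemma \ref{lem:LP}. By \eqref{eq:LP}, the sum over $i$ integrates to $\langle Xu,v\rangle$.
\end{proof}

\subsection{Decay of the coefficients}\label{sec:decay}
Let us prove (a)$\Longrightarrow$(b). For fixed $z'\in\B$, (H2) gives
\[
\|X_zk_{z'}\|_2+\|X_z^*k_{z'}\|_2=\varepsilon(\varphi_z(z'))\to0\quad\text{as }|z|\to1.
\]
So $X_z$ and $X_z^*$ tend to $0$ strongly. As $P-P_N$ has finite rank, it follows that for fixed $N$,
\[
\Lambda_z(x,y)-\Lambda_z(P_Nx,P_Ny)\to0
\]
uniformly on the unit ball of $H^4$. It remains to treat $x,y\in P_NL^2$ with $\|x\|_4,\|y\|_4\lesssim1$.

Fix $J\ge1$, let $N>J+1$, and let $h$ run through an orthonormal basis of $\bigoplus_{p\le J}H(p,1)$ consisting of eigenvectors of $E$. By \eqref{eq:specE} and \eqref{eq:Lambda},
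\[
|\Lambda_z(x,y)|\lesssim J^{-1}+\sum_h\Big|\sum_i\langle g_i^zx,h\rangle\overline{\langle f_i^zy,h\rangle}\Big|.
\]
Lemma \ref{lem:poly} gives
\[
\langle g_i^zx,h\rangle=\big\langle\bar hx,\overline{g_i^z}\big\rangle=\langle\bar hx,P_{N-J-1}\bar g_{i,z}\rangle+O_J(N^{-1/2}),
\]
and similarly for $f_i$ and $y$. Therefore
\[
\limsup_{|z|\to1}\F(z)\lesssim J^{-1}+C_J\Big(N^{-1/2}+\limsup_{|z|\to1}\kappa_{N-J-1}(z)\Big).
\]
Let $N\to\infty$, use (H1), and then let $J\to\infty$. \qed

\section{Paraproducts and the cancellative part}\label{sec:local}

\subsection{Paraproducts}

\begin{proof}[\bf Proof of Theorem \ref{thm:para}]
Fix $u,v\in\U$, and set
\[
W:=|L\omega_0|+(1+|v|)|L\omega_1|+(1+|u|)|L\omega_2|+|\nabla u||\nabla v|.
\]
Lemmas \ref{lem:Green} and \ref{lem:LP} and the Cauchy--Schwarz inequality give $\int W\,d\mu\lesssim1$. By (B1) and \eqref{eq:Rbound}, also $W\lesssim\ell^2$. Since $\|vk_z\|_2\le1+|v(z)|$, and likewise for $u$,
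\[
|\omega_0|\le\varepsilon,\qquad|\omega_1|\le\varepsilon(1+|v|),\qquad|\omega_2|\le\varepsilon(1+|u|).
\]
Put $\gamma:=\int\varepsilon W\,d\mu$, so that $\gamma\lesssim1$.

Each $\omega_j$ is a sum of functions $\omega_{a,b}$ with $a,b\in L^8$, and $|\omega_{a,b}|$ is dominated by the Poisson integral of $|a|^2+|b|^2$. So $\omega_j(r\,\cdot)$ is bounded in $L^4$, and by Lemma \ref{lem:LP} it tends to $0$ in $L^2$. Applying \eqref{eq:Green} to $|\omega_j|^2$, we get
\begin{equation}\label{eq:energy}
|\omega_j(0)|^2+\int_\B|\nabla\omega_j|^2\,d\mu\le2\int_\B|\omega_j||L\omega_j|\,d\mu\le2\gamma.
\end{equation}
Next apply \eqref{eq:Green} to $\Phi_j\omega_j$, whose spherical means tend to $0$. By \eqref{eq:Leib},
\[
|\Pi_j^X(u,v)|\le|\Phi_j(0)\omega_j(0)|+\int_\B|\nabla\Phi_j||\nabla\omega_j|\,d\mu+\int_\B|\omega_j||L\Phi_j|\,d\mu.
\]
Here $L\Phi_1=L\Phi_2=0$ and $|L\Phi_0|\le|\nabla u||\nabla v|$. Moreover, $\int|\nabla\Phi_j|^2d\mu\lesssim1$ by \eqref{eq:CarU}. Hence $|\Pi_j^X(u,v)|\lesssim\gamma^{1/2}$.

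We use this for $X_{z_0}$, whose symbols have the same $\BMO$ seminorms. Given $t>0$, (H2) provides a compact set $K$ outside which $\varepsilon\le t$. Then
\[
\sup_{u,v\in\U}|\Pi_j^{X_{z_0}}(u,v)|^2\lesssim t+\int_{\varphi_{z_0}(K)}\ell^2\,d\mu,
\]
and \eqref{eq:escape} finishes the proof.
\end{proof}

\subsection{High modes}
We turn to the cancellative part. The first step reduces $D_z$ to finitely many modes. Write $\pi^J:=\sum_{p>J}\pi_{p,1}$.

\begin{lemma}\label{lem:tail}
For each $\eta>0$ there is $J$ such that $\int_\B\|\pi^JD_za\|_2^2\,d\mu(z)\le\eta\|a\|_2^2$ for all $a\in L^2$.
\end{lemma}

\begin{proof}
If $n=1$, then $\pi^0=0$. Let $n\ge2$ and $0<r<1$. The quadratic form
\[
q_r(a):=\int_S\|D_{r\xi}a\|_2^2\,d\sigma(\xi)
\]
is bounded, nonnegative, and unitarily invariant. So $q_r(a)=\sum_{p,q}c_{p,q}\|\pi_{p,q}a\|_2^2$ with $c_{p,q}\ge0$. We claim that
\begin{equation}\label{eq:cp1}
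\liminf_{p\to\infty}\,(n+p)\,c_{p,1}\ge\frac{r^2}{1-r^2}.
\end{equation}
A change of variables, with \eqref{eq:Mob} and \eqref{eq:kerE}, gives $\|D_za\|_2^2=\langle E(s_z^{n+1}a),s_z^{n+1}a\rangle$. Let $a_p:=\bar\zeta_1\zeta_2^p\in H(p,1)$. Then $\langle\zeta^\alpha a_p,a_{p+k}\rangle=0$ unless $\zeta^\alpha=\zeta_2^k$. The coefficient of $\zeta_2^k$ in $s_z^{n+1}$ is $\delta_z^{(n+1)/2}\binom{n+k}k\bar z_2^k$. By \eqref{eq:specE} and Bessel's inequality,
\[
\|D_za_p\|_2^2\ge\delta_z^{n+1}\sum_{k\ge0}\binom{n+k}k^2|z_2|^{2k}\,\frac{\|a_{p+k}\|_2^2}{n+p+k}.
\]
We have $\int|\xi_2|^{2k}d\sigma=\binom{n+k-1}k^{-1}$, and $\|a_{p+k}\|_2/\|a_p\|_2\to1$ as $p\to\infty$. By Fatou's lemma, the left side of \eqref{eq:cp1} is at least
\[
(1-r^2)^{n+1}\sum_{k\ge0}\binom{n+k}k\frac{n+k}n\,r^{2k}=1+\frac{n+1}n\cdot\frac{r^2}{1-r^2}.
\]
This proves the claim.

Choose $r$ and then $J$ so that $(n+p)c_{p,1}\ge1/\eta$ for $p>J$. Then
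\[
\|\pi^JD_za\|_2^2\le\eta\,q_r(a_z)=\eta\int_S\|D_{\varphi_z(r\xi)}a\|_2^2\,d\sigma(\xi).
\]
Integrate in $z$, and use \eqref{eq:mean} and \eqref{eq:LP}.
\end{proof}

\subsection{A compensation estimate}
For a scalar or $L^2$-valued function $\Phi$ on $\B$, let
\[
\N_M(\Phi):=\inf\big\{\|\Phi\one_{\B\setminus\Sigma}\|_{L^2(\mu)}:\mu(\Sigma)\le M\big\}.
\]
Then $\N_{M+M'}(\Phi+\Phi')\le\N_M(\Phi)+\N_{M'}(\Phi')$. We call a family \emph{tight} if $\N_M\to0$ uniformly on it as $M\to\infty$.

\begin{lemma}\label{lem:comp}
Fix $h\in H(p,1)$. The functions $z\mapsto\langle g^zu^z,h\rangle$ with $u\in\U$, $\|g\|_*\le1$, and $P\bar g=0$ form a tight family.
\end{lemma}

\begin{proof}
Constants may depend on $h$. Note that $\tilde g(0)=0$, so $\|g\|_2\le1$. Write
\[
\langle g^zu^z,h\rangle=\langle u^z,\Psi_z\rangle,\qquad\Psi_z:=P\big(\overline{g^z}h\big).
\]
With $s:=1/(128n)$, we claim that for all $N\ge1$,
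\begin{align}
\sup_z\|P_N\Psi_z\|_2&\lesssim N^{-2s},\label{eq:Psi-hi}\\
\int_\B\|(P-P_N)\Psi_z\|_2^2\,d\mu(z)&\lesssim_N1.\label{eq:Psi-lo}
\end{align}

Let us first deduce the lemma. Put $\|y\|_{(t)}^2:=\sum_k(1+k)^{2t}\|\pi_{k,0}y\|_2^2$ and $r_l:=1-2^{-l}$. Then $\|y\|_{(-s)}^2\lesssim\sum_{l\ge1}2^{-2sl}\|y(r_l\,\cdot)\|_2^2$ for $y\in H^2$. So Lemma \ref{lem:Green}(1) gives $\int\|u^z\|_{(-s)}^2d\mu\lesssim1$. By \eqref{eq:Psi-lo}, the set
\[
\Sigma:=\{z:\|(P-P_N)\Psi_z\|_2>N^{-2s}\}
\]
has $\mu(\Sigma)\lesssim_N1$. Off $\Sigma$, summing \eqref{eq:Psi-hi} over dyadic blocks gives $\|\Psi_z\|_{(s)}\lesssim N^{-s}$. Thus
\[
\int_{\B\setminus\Sigma}|\langle u^z,\Psi_z\rangle|^2\,d\mu\lesssim N^{-2s},
\]
which is the required tightness.

To show \eqref{eq:Psi-lo}, consider the operator $a\mapsto\tilde a(\cdot/2)$ on $L^2$. It commutes with the unitary group. It is injective, by the maximum principle and real analyticity. So it is a nonzero scalar on each $H(p',q')$. Since $\bar\zeta^\alpha h$ lies in a finite sum of these spaces,
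\[
|\langle\zeta^\alpha,\Psi_z\rangle|=|\langle g^z,\bar\zeta^\alpha h\rangle|\lesssim_\alpha\|\widetilde{g^z}(\cdot/2)\|_2.
\]
Now Lemma \ref{lem:Green}(1) gives \eqref{eq:Psi-lo}.

The condition $P\bar g=0$ enters in \eqref{eq:Psi-hi}. Let $\vartheta_z:=\bar k_z/k_z$, a unimodular function on $S$. For $\psi\in H^2$ we have $\vartheta_z\psi=(\psi k_z^{-2})|k_z|^2$, and hence
\begin{equation}\label{eq:theta}
\int g_z\vartheta_z\psi\,d\sigma=\int g\,(\psi k_z^{-2})\circ\varphi_z\,d\sigma=0,
\qquad
\int\vartheta_z\psi\,d\sigma=\delta_z^n\psi(z).
\end{equation}
Let $y\in P_NL^2$ with $\|y\|_2=1$. Put $\psi:=P(\bar\vartheta_z\bar hy)$ and $\rho:=Q(\bar\vartheta_z\bar hy)$. Since $\int y\bar h\,d\sigma=0$, \eqref{eq:theta} yields
\begin{equation}\label{eq:yPsi}
\langle y,\Psi_z\rangle=\int g_zy\bar h\,d\sigma=\int g^z\vartheta_z\rho\,d\sigma+\tilde g(z)\int\vartheta_z\rho\,d\sigma,
\end{equation}
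as well as $|\int\vartheta_z\rho\,d\sigma|=\delta_z^n|\psi(z)|\le\delta_z^{n/2}$.

It remains to estimate $\rho$. For $0\le t<1$,
\[
|\vartheta_z-\vartheta_{tz}|\lesssim\min\Big\{1,\frac{1-t}{|1-\langle\zeta,z\rangle|}\Big\}\le\Big(\frac{1-t}{|1-\langle\zeta,z\rangle|}\Big)^{1/8},
\]
so $\|\vartheta_z-\vartheta_{tz}\|_4\lesssim(1-t)^{1/8}$. On the other hand,
\[
\bar\vartheta_{tz}\bar hy=\big[(1-t\langle z,\zeta\rangle)^n\bar h\big]\cdot\big[(1-t\langle\zeta,z\rangle)^{-n}y\big].
\]
The first factor is a polynomial of bounded degree with bounded coefficients. The second belongs to $P_NL^2$ and has norm at most $(1-t)^{-n}$. Lemma \ref{lem:poly} and the boundedness of $Q$ on $L^{4/3}$ give
\[
\|\rho\|_{4/3}\lesssim(1-t)^{1/8}+(1-t)^{-n}N^{-1/2}.
\]
Taking $1-t=N^{-1/(4n)}$, we obtain $\|\rho\|_{4/3}\lesssim N^{-4s}$. By \eqref{eq:yPsi} and (B1),
\[
|\langle y,\Psi_z\rangle|\lesssim N^{-4s}+\ell(z)\min\{N^{-4s},\delta_z^{n/2}\}\lesssim N^{-2s}.
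\]
This is \eqref{eq:Psi-hi}.
\end{proof}

\begin{proposition}\label{pro:conc}
For all $\tau\in(0,1)$ and $N\ge1$ there is $M=M(n,\tau,N)$ such that
\[
\N_M\big(R_\cdot(g,u)\big)\lesssim\tau^{1/4}
\]
whenever $u\in\U$, $\|g\|_*\le1$, and $\|P_N\bar g\|_2\le\tau$. The implicit constant depends only on $n$.
\end{proposition}

\begin{proof}
We begin with a general estimate. Let $\pi$ be an orthogonal projection on $L^2$, and let $\|b\|_*\lesssim1$. By the Cauchy--Schwarz inequality and \eqref{eq:Car} for $u^2$,
\begin{equation}\label{eq:piR}
\int_\B\|\pi R_z(b,u)\|_2^2\,d\mu\lesssim\int_\B\|\pi D_z(bu)\|_2^2\,d\mu+\Big(\int_\B\|\pi D_zb\|_2^2\,d\mu\Big)^{1/2}.
\end{equation}

We may assume that $\tilde g(0)=0$. Let $F:=P\bar g$, choose $r<1$ with $1-r^N\le\tau$, and let $F_r(\zeta):=F(r\zeta)$. Split
\[
g=b_1+b_2+b_3,\qquad b_1:=g-\bar F,\quad b_2:=\bar F_r,\quad b_3:=\bar F-\bar F_r.
\]
All three have mean zero. By (B1), and because $F_r$ is an average of rotations of $F$, they satisfy $\|b_l\|_*\lesssim1$.

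For $b_1$, \eqref{eq:piR} and Lemma \ref{lem:tail} make $\pi^JR_\cdot(b_1,u)$ uniformly small in $L^2(\mu)$ when $J$ is large. Since $P\bar b_1=0$, the finitely many remaining components are tight by Lemma \ref{lem:comp}. So the functions $R_\cdot(b_1,u)$ form a tight family.

For $b_2$, the function $F_r$ is Lipschitz on $\overline\B$ with a constant depending only on $n$ and $r$. Thus
\[
\|b_2^z\|_4^4\lesssim_r\int|\zeta-z|^2|k_z|^2\,d\sigma=\delta_z,
\]
and $\|R_z(b_2,u)\|_2\lesssim_r\delta_z^{1/4}$. The right side belongs to $L^2(\mu)$, so this family is tight as well.

For $b_3$, we have $\|b_3\|_2\le2\tau$ and $\|b_3\|_4\le\|b_3\|_2^{1/4}\|b_3\|_6^{3/4}\lesssim\tau^{1/4}$. By \eqref{eq:piR} with $\pi=I$ and \eqref{eq:LP}, the $L^2(\mu)$ norm of $R_\cdot(b_3,u)$ is $O(\tau^{1/4})$. The subadditivity of $\N$ completes the proof.
\end{proof}

\subsection{The cancellative part}

\begin{proof}[\bf Proof of Theorem \ref{thm:canc}]
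Fix $\tau\in(0,1)$. By (H1), there is $N$ such that $\kappa_N(z_0)\le\tau^2$ for all $z_0$ near $S$. Fix such a point. Apply one and the same unitary $m\times m$ matrix to the vectors $(f_{i,z_0})_i$ and $(g_{i,z_0})_i$, and call the results $(f_i')$ and $(g_i')$. This preserves $X_{z_0}$, the normalization of the symbols, and the operator
\[
Z:=\sum_iP_N\bar f_i'\otimes P_N\bar g_i'.
\]
Diagonalizing a Gram matrix, we can make the vectors $P_N\bar g_i'$ orthogonal. Then $ZP_N\bar g_i'=\|P_N\bar g_i'\|_2^2\,P_N\bar f_i'$, so
\[
\|P_N\bar f_i'\|_2\|P_N\bar g_i'\|_2\le\|Z\|\le\tau^2,\qquad i=1,\dots,m.
\]
Thus, for each $i$, Proposition \ref{pro:conc} applies to $f_i'$ or to $g_i'$.

Let $u,v\in\U$. In the $i$-th term of \eqref{eq:LambdaR}, we use that proposition for one factor and \eqref{eq:Rbound} for the other. We obtain a set $\Sigma$ with $\mu(\Sigma)\le mM$ such that
\[
|\mathbf S^{X_{z_0}}(u,v)|\lesssim\tau^{1/4}+\int_\Sigma\F\circ\varphi_{z_0}\,d\mu.
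\]
The number $M$ does not depend on $z_0$, $u$, or $v$. By Section \ref{sec:decay}, for each $t>0$ there is a compact set $K$ outside which $\F\le t$. The last integral is then $O(tM+\mu(\varphi_{z_0}(K)))$. Let $|z_0|\to1$ and use \eqref{eq:escape}. Then let $t\to0$, and finally $\tau\to0$.
\end{proof}

We can now prove (a)$\Longrightarrow$(c). Theorems \ref{thm:rep}, \ref{thm:para}, and \ref{thm:canc} show that
\[
\lim_{|z|\to1}\sup_{u,v\in\U}|\langle X_zu,v\rangle|=0.
\]
By (B1), $P$ maps the unit ball of $L^\infty$ into a multiple of $\U$. By duality, $\|X_zPh\|_1\to0$ uniformly for $\|h\|_\infty\le1$. H\"older's inequality and (B1) give $\|X_zPh\|_4\lesssim1$, so the convergence also holds in $L^2$. Since $\|XT_hk_z\|_2=\|X_zPh_z\|_2$, this is (c). \qed

\section{Extrapolation of compactness}\label{sec:EP}

\subsection{From bounded functions to $L^2$}

\begin{lemma}\label{lem:sign}
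Let $Y$ and $\beta$ be as in Theorem \ref{thm:EP}, and let $u\in L^2$. Let $(\chi_j)$ be real functions such that $\sum_j|\chi_j|\le C_0$ with $C_0\ge1$, and $\sum_j\chi_j^2=1$ a.e. on $\{u\ne0\}$. If $\|\sum_j\pm\chi_j\|_*\le t$ for all choices of signs, then
\[
\|Yu\|_2\le C_0\Big(\sum_j\|Y(\chi_ju)\|_2^2\Big)^{1/2}+C_0^2\,\beta(t)\|u\|_2.
\]
\end{lemma}

\begin{proof}
Let $b=\sum_j\pm\chi_j$ with independent random signs. Then $u=\mathbb E(b^2u)$, so
\[
Yu=\mathbb E\big(bY(bu)+[Y,M_b](bu)\big).
\]
It remains to note that $\mathbb E\|Y(bu)\|_2^2=\sum_j\|Y(\chi_ju)\|_2^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:EP}]
Since $\|k_z\|_1\to0$, the functions $hk_z$ tend weakly to $0$, uniformly for $\|h\|_\infty\le1$. This gives the necessity.

For the sufficiency, note that $|k_z|\gtrsim\sigma(B)^{-1/2}$ on $B=B(\zeta,r)$ when $z=(1-r^2)\zeta$. So there is a nondecreasing function $\alpha$ with $\alpha(0+)=0$ such that
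\begin{equation}\label{eq:loc}
\|Yu\|_2\le\alpha(r)\,\sigma(B)^{1/2}\qquad\text{whenever }|u|\le\one_B,\ B=B(\zeta,r).
\end{equation}

\noindent$\bullet$ {\bf Step I: bounded functions on small sets.}
We show that
\[
\alpha_1(t):=\sup\big\{\sigma(V)^{-1/2}\|Yu\|_2:\ |u|\le\one_V,\ 0<\sigma(V)\le t\big\}\to0\quad\text{as }t\to0.
\]
Fix $A>1$. The open set $\Omega:=\{\M\one_V>e^{-A}\}$ has $\sigma(\Omega)\lesssim e^A\sigma(V)$, so $\Omega\neq S$ if $t$ is small. Write $d_\zeta:=d(\zeta,S\setminus\Omega)$. Take a Whitney cover of $\Omega$ by boundedly overlapping balls $B_j\subset\Omega$, whose radii satisfy $r_j\simeq d_\zeta$ for $\zeta\in B_j$. Take $\psi_j\ge0$ supported in $B_j$, with Lipschitz constant $O(1/r_j)$ and $\sum_j\psi_j^2=\one_\Omega$. Let
\[
\chi:=\max\{0,\ 1+A^{-1}\log\M\one_V\}.
\]
Then $0\le\chi\le\one_\Omega$ and $\chi=1$ a.e. on $V$. By (B3), $\|\chi\|_*\lesssim1/A$.

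We claim that $\|\chi\psi\|_*\lesssim1/A$ for every $\psi=\sum_j\pm\psi_j$. Let $B=B(\zeta,r)$. If $r\ge d_\zeta/2$, then $3B$ meets $S\setminus\Omega$. Since $\chi\le\frac2A(e^A\M\one_V)^{1/2}$, (B3) gives $\langle\chi\rangle_B\lesssim1/A$, which is enough because $\psi$ is bounded. If $r<d_\zeta/2$, comparison with the ball $B(\zeta,d_\zeta/2)$ gives $\langle\chi\rangle_B\lesssim A^{-1}\log(d_\zeta/r)$. Moreover, $\psi$ oscillates by $O(r/d_\zeta)$ on $B$. The mean oscillation of $\chi\psi$ on $B$ is therefore
\[
\lesssim\frac1A+\frac r{d_\zeta}\cdot\frac1A\log\frac{d_\zeta}r\lesssim\frac1A.
\]

Apply Lemma \ref{lem:sign} with $\chi_j=\chi\psi_j$. Since $r_j^{2n}\lesssim e^At$ and $\sum_j\sigma(B_j)\lesssim e^A\sigma(V)$, \eqref{eq:loc} yields
\[
\alpha_1(t)\lesssim e^{A/2}\alpha\big(C(e^At)^{1/(2n)}\big)+\beta(C/A).
\]
Let $t\to0$, and then $A\to\infty$.

\smallskip
\noindent$\bullet$ {\bf Step II: $\|YM_{\one_V}\|\to0$ as $\sigma(V)\to0$.}
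Let $u$ be supported in $V$, with $\|u\|_2=1$. Choose a real Lipschitz function $\psi$ supported in $[-1,1]$ with $\sum_{k\in\mathbb Z}\psi(\cdot-k)^2=1$. Let
\[
\chi_k:=\psi(A^{-1}\log\M u-k).
\]
By (B3), $\|\sum_k\pm\chi_k\|_*\lesssim1/A$. Moreover, $|\chi_ku|\le e^{A(k+1)}\one_{V_k}$ a.e., where $V_k:=V\cap\{\M u\ge e^{A(k-1)}\}$, and
\[
\sum_ke^{2A(k+1)}\sigma(V_k)\lesssim e^{4A}\|\M u\|_2^2\lesssim e^{4A}.
\]
Lemma \ref{lem:sign} gives $\|Yu\|_2\lesssim e^{2A}\alpha_1(\sigma(V))+\beta(C/A)$, and Step I applies.

\smallskip
\noindent$\bullet$ {\bf Step III: conclusion.}
Given $r>0$, take finitely many continuous real functions $\psi_j$ with $\sum_j\psi_j^2=1$, supported in boundedly overlapping balls of radius $r$. Then
\[
Yu=\sum_j\psi_jY(\psi_ju)+\sum_j[Y,M_{\psi_j}](\psi_ju).
\]
By \eqref{eq:loc}, the first sum has norm $O(\alpha(r))$ from $L^\infty$ to $L^2$. The second is compact by (ii). Hence $Y$ is compact from $L^\infty$ to $L^2$.

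Finally, let $\|u\|_2\le1$, and split $u=u\one_{\{|u|\le K\}}+u\one_{\{|u|>K\}}$. The images of the first parts form a precompact set. Those of the second parts are uniformly small for large $K$, by Step II. So $Y$ maps the unit ball of $L^2$ to a totally bounded set.
\end{proof}

\subsection{Weighted compactness}\label{sec:weights}
Let us prove (c)$\Longrightarrow$(d)$'$. We have
\[
X=\sum_iP[M_{f_i},P]^*[M_{g_i},P]P=\sum_iPM_{\bar f_i}QM_{g_i}P.
\]
The first expression, the Leibniz rule, and (B2) give $\|[X,M_b]\|\lesssim\|b\|_*$. By the second, $[X,M_\phi]$ is a sum of products that contain the factor $[P,M_\phi]$. The other factors are bounded on $L^p$, or from $L^p$ to $L^q$ for $q<p$. So $[X,M_\phi]$ is compact from $L^\infty$ to $L^2$. By Theorem \ref{thm:EP}, $X$ is compact on $L^2$.

The rest follows \cite{CLSY,HL}. Let $\mathcal E_k$ be the conditional expectations with respect to a system of dyadic cubes on $S$ \cite{Chr}. They have finite rank, are dominated by a multiple of $\M$, and converge strongly to $I$. Thus $(I-\mathcal E_k)X\to0$ in norm on $L^2$, and this sequence is bounded on each $L^p(w)$ with $w\in A_p$. By Riesz--Thorin interpolation it tends to $0$ on every $L^p$, $1<p<\infty$. Given $w\in A_p$, choose $\eta>0$ with $w^{1+\eta}\in A_p$. Stein--Weiss interpolation between $L^p$ and $L^p(w^{1+\eta})$ shows that the sequence tends to $0$ on $L^p(w)$. \qed

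\section{Necessity of hypotheses (H1)--(H2)}\label{sec:nec}

\subsection{Compactness implies a compact representation}
Assume (d). For $x\in H^4$ and $a\in L^\infty$,
\[
|\langle U_zx,a\rangle|\le\|x\|_4\|a\|_\infty\|k_z\|_{4/3}.
\]
So $U_zx\to0$ weakly as $|z|\to1$, uniformly on the unit ball of $H^4$. By compactness, $\|X_zx\|_2+\|X_z^*x\|_2\to0$ uniformly there. This gives $\F(z)+\varepsilon(z)\to0$, which is (b). \qed

\subsection{The kernel condition}
Assume (b). We have to show (H1). The idea is to divide by the kernel of $E$.

By \eqref{eq:kerE}, $1/E(\zeta,\xi)$ extends continuously to $S\times S$. Indeed, it equals $\zeta\bar\xi$ if $n=1$, and it tends to $0$ at the diagonal if $n\ge2$. Fix $\eta>0$. By the Stone--Weierstrass theorem, there are finitely many polynomials $\phi_l,\psi_l$ in $\zeta,\bar\zeta$ such that $\sum_l\overline{\psi_l(\zeta)}\phi_l(\xi)$ is uniformly within $\eta$ of $1/E(\zeta,\xi)$. Since $|E(\zeta,\xi)|$ is uniformly integrable in each variable, Schur's test gives
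\begin{equation}\label{eq:divide}
\Big\|\sum_lM_{\bar\psi_l}EM_{\phi_l}-1\otimes1\Big\|\lesssim\eta.
\end{equation}

Let $x,y\in P_NL^2$ with $\|x\|_6,\|y\|_6\lesssim1$. Lemma \ref{lem:poly} and H\"older's inequality between $L^2$ and $L^6$ give
\[
\|Q(\phi_lx)\|_4+\|Q(\psi_ly)\|_4\lesssim_\eta N^{-1/8}.
\]
Hence, by \eqref{eq:Lambda},
\[
\sum_i\langle E(\phi_lg_i^zx),\psi_lf_i^zy\rangle=\Lambda_z\big(P(\phi_lx),P(\psi_ly)\big)+O_\eta(N^{-1/8}).
\]
Let $Z:=\sum_iP_N\bar f_{i,z}\otimes P_N\bar g_{i,z}$. Summing over $l$ and using \eqref{eq:divide}, we arrive at
\[
|\langle Zx,y\rangle|=\Big|\sum_i\langle g_i^zx,1\rangle\langle1,f_i^zy\rangle\Big|\lesssim\eta+C_\eta\big(\F(z)+N^{-1/8}\big).
\]
By (B1), we may take $x=P_N\bar g_{j,z}$ and $y=P_N\bar f_{j,z}$. Therefore
\[
\kappa_N(z)^2\le\|Z\|_{\mathrm{HS}}^2=\sum_j\langle ZP_N\bar g_{j,z},P_N\bar f_{j,z}\rangle\lesssim\eta+C_\eta\big(\F(z)+N^{-1/8}\big).
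\]
Let $|z|\to1$, then $N\to\infty$, and then $\eta\to0$. This proves (H1) and completes the proof of Theorem \ref{thm:main}. \qed

\section{Applications}\label{sec:app}

\subsection{Toeplitz operators}

\begin{proof}[\bf Proof of Theorem \ref{thm:Toep}]
Write $Y=T_h-X$, where $h:=\sum_if_ig_i$ and $X:=\sum_iH_{\bar f_i}^*H_{g_i}$. Either side of the asserted equivalence implies that
\[
\langle Yk_z,k_z\rangle=\tilde h(z)-\langle Xk_z,k_z\rangle\to0\quad\text{as }|z|\to1.
\]
By Lemma \ref{lem:LP}, $\tilde h(r\,\cdot)\to0$ in $L^1$, so $h=0$. Now apply Theorem \ref{thm:main} to $X=-Y$. For the semi-commutator, write $T_{fg}=T_{fg}T_1$ and note that $P_N1=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:alg}]
Consider the operators on $L^2$ that satisfy condition (i) of Theorem \ref{thm:EP} and commute with all $M_\phi$, $\phi\in C(S)$, modulo compact operators. They form a norm-closed algebra. By (B2), it contains $P$ and all $M_f$ with $f\in L^\infty$. Hence it contains the Toeplitz algebra, and Theorem \ref{thm:EP} applies.
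\end{proof}

\subsection{Examples}

\begin{proof}[\bf Proof of Proposition \ref{pro:ex}]
(1) For $N\ge1$ we have $\|P_N\bar f_z\|_2\le\|Qf_z\|_2=\|H_fk_z\|_2$, which gives (H1). By (B1),
\[
\|Xk_z\|_2=\big\|P\big(\overline{Qf_z}\,Qg_z\big)\big\|_2\le\|Qf_z\|_4\|Qg_z\|_4\lesssim\big(\|H_fk_z\|_2\|H_gk_z\|_2\big)^{1/4}.
\]
The same holds for $X^*$, which gives (H2).

(2) First let $f=g$ with $\bar f=\log(1-\zeta_1)$. By \eqref{eq:Mob}, up to a constant,
\[
\bar f_z=\log(1-\langle\zeta,\varphi_z(e_1)\rangle)-\log(1-\langle\zeta,z\rangle).
\]
So $\|P_N\bar f_z\|_2^2\lesssim1/N$, and (H1) holds. For $z=te_1$ with $0<t<1$, we have $\varphi_z(e_1)=-e_1$ and $\|H_fk_z\|_2\ge\|P_1\bar f_z\|_2\ge\|\zeta_1\|_2$. Thus $H_f^*H_f$ is not compact.

Next, let $\theta$ be an inner function with $\theta(0)=0$; for $n\ge2$ see \cite{Ale}. Its powers are orthonormal. For each $a\in L^2$, as $N\to\infty$,
\begin{equation}\label{eq:inner}
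\|Q(\theta^Na)\|_2\to0,\qquad\sup_z|\langle k_z,\theta^Na\rangle|\to0.
\end{equation}
Indeed, by density we may take $a$ to be a polynomial in $\zeta,\bar\zeta$. The first limit then follows from Lemma \ref{lem:poly}. The second follows from $\|k_z\|_1\to0$ near $S$, and from weak convergence on compact subsets of $\B$.

Choose pairwise disjoint balls $I_j,J_j$ of radius $r_j$, with the centers of $I_j$ and $J_j$ at distance $C_0r_j$. If $C_0$ is a large constant, the Szeg\H{o} kernel has nearly constant argument on $I_j\times J_j$. So the compact operators $K_j:=M_{\one_{I_j}}PM_{\one_{J_j}}$ have norms bounded below. We place the $j$-th pair near the $j$-th point of a sequence of mutually isolated points, and take $r_j$ so small that
\[
\sum_{j\ne k}\iint_{I_j\times J_k}|1-\langle\zeta,\xi\rangle|^{-2n}\,d\sigma\,d\sigma<\infty.
\]
Approximating $K_j$ by finite rank operators and using \eqref{eq:inner}, choose $N_j$ so that $Z_j:=M_\theta^{N_j}K_jM_{\bar\theta}^{N_j}$ satisfies
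\[
\|Z_j-PZ_jP\|+\sup_z\big(\|Z_jk_z\|_2+\|Z_j^*k_z\|_2\big)\le2^{-j}.
\]
Let $f:=\sum_j\one_{I_j}\bar\theta^{N_j}$ and $g:=\sum_j\one_{J_j}\bar\theta^{N_j}$. Since $\bar fg=0$, the operator $H_f^*H_g=-PM_{\bar f}PM_gP$ differs from $-\sum_jZ_j$ by a compact operator. This orthogonal sum is not compact. It nevertheless satisfies (H2), by dominated convergence and the compactness of each $Z_j$.

(3) Let $z_j:=1-2^{-j}$. Let $\theta_1$ and $\theta_2$ be the Blaschke products that vanish at $z_j$ to order $1$ and $j$, respectively. Then
\[
Y:=T_{\theta_2}(I-T_{\theta_1}T_{\bar\theta_1})T_{\bar\theta_2}
\]
is a projection of infinite rank. Put $t_j:=1-|\varphi_{z_j}(z)|^2$. For every $J\ge1$,
\[
\|Yk_z\|_2^2=|\theta_2(z)|^2\big(1-|\theta_1(z)|^2\big)\le e^{-\sum_jjt_j}\sum_jt_j\le\sum_{j\le J}t_j+\frac1J.
\]
Each $t_j$ tends to $0$ as $|z|\to1$, and hence so does $\|Yk_z\|_2$.
\end{proof}

\end{document}
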